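# Correlations of All Orders in a Trapped Bose-Fermi Mixture: Exact Results for Any Number of Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The harmonic-interaction model of a Bose-Fermi mixture is solved for any numbers of particles, with traps and interactions that may depend on time. Closed forms are derived for the reduced density matrices of every order $p$. They yield a coherence length of order $p$ that is the same in position and momentum spaces at all times. This length governs the natural occupations. For $N$ fermions entangled with the condensate, we prove that the $k$th occupation of order $p$ lies between constant multiples of $k^{(N-p)/p}q_p^{k/R}$, where $R=\binom{N-1}{p-1}$ and $q_p$ is fixed by the coherence length. For $p=1$ the exact prefactor is obtained. The ground state and an interaction quench serve as examples.

## 1. Introduction

Few trapped many-particle systems have correlations that can be computed exactly. Those with harmonic interactions are the standard example. For bosons, their reduced density matrices are Gaussian and have been studied for one species [1, 2], for mixtures [3, 4], and for driven mixtures [5]. Fermions are harder, because antisymmetry multiplies the Gaussian by a polynomial whose degree grows with the number of particles.

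For a single fermionic species, thermal densities and pair correlations were obtained in [6], and the ground-state one-particle density matrix in [7, 8]. Schilling [7] found that its eigenvalues decay like $k^{N-1}q^k$. His argument uses a consistency ansatz, supported by numerics, and does not determine the prefactor. A duality of the spectra of reduced density matrices was proved in [9]. We are not aware of a decay law for fermionic occupations of higher order in these models.

Alon and Cederbaum [10] treated the Bose-Fermi mixture. For two fermions in the ground state, they derived the first-order and second-order correlation functions. They found equal position and momentum coherence lengths at first order and unequal ones at second order, and they named time-dependent problems as the next step.

Here we treat any number of fermions, all orders, and arbitrary time dependence of the parameters. We also identify the coherence length for which the position-momentum equality holds at every order. Our main result, Eqs. (14) and (15), shows that this length determines the decay of the fermionic natural occupations. The starting point, dividing out a Gaussian center-of-mass factor, is a classical device of nuclear physics [11] and also underlies [6].

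## 2. Theory

Consider $N_F$ polarized fermions and $N_B$ bosons in one dimension, with $\hbar=1$:

$$
\begin{aligned}
\hat H={}&\sum_{j=1}^{N_F}\Big(-\frac{\partial_{x_j}^2}{2m_F}+\frac{m_F\omega_F^2x_j^2}{2}\Big)+\sum_{j=1}^{N_B}\Big(-\frac{\partial_{y_j}^2}{2m_B}+\frac{m_B\omega_B^2y_j^2}{2}\Big)\\
&+\lambda_F\sum_{j<k}(x_j-x_k)^2+\lambda_B\sum_{j<k}(y_j-y_k)^2+\lambda_{BF}\sum_{j,k}(x_j-y_k)^2 .
\end{aligned}\tag{1}
$$

For $t\le0$ the parameters are constant, and the mixture is bound and in its ground state or a canonical state. For $t>0$ the trap frequencies and the three couplings are arbitrary piecewise continuous functions.

Put $X=N_F^{-1/2}\sum x_j$ and $Y=N_B^{-1/2}\sum y_j$. Then $\hat H$ is the sum of a quadratic Hamiltonian in $X,Y$ and of relative oscillators with frequencies

$$
\Omega_F^2=\omega_F^2+\frac{2(N_F\lambda_F+N_B\lambda_{BF})}{m_F},\qquad
\Omega_B^2=\omega_B^2+\frac{2(N_B\lambda_B+N_F\lambda_{BF})}{m_B}.\tag{2}
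$$

As a reference, take two independent ideal gases in traps $\Omega_F(t)$ and $\Omega_B(t)$, prepared at the same temperature as the mixture. Permutations act only on the relative coordinates. Hence the mixture and the reference have the same relative state, multiplied by different centered Gaussian states of $X,Y$. Let $\Gamma$ and $\Gamma_0$ be twice their symmetrized covariance matrices in $(X,P_X,Y,P_Y)$. Both evolve by the classical equations of motion.

Let $\chi^{(p,p')}$ be the characteristic function of the reduced density matrix of $p$ fermions and $p'$ bosons. It is the trace of that matrix against $\exp[i\sum_j(k_j\hat x_j+d_j\hat\pi_j)]$, where $\hat x_j,\hat\pi_j$ are the positions and momenta of these particles. Then

$$
\chi^{(p,p')}=\chi^{(p)}_{0,F}\,\chi^{(p')}_{0,B}\;e^{-\frac14\Xi^T(\Gamma-\Gamma_0)\Xi},\qquad
\Xi=\Big(\tfrac{\sum_Fk_j}{\sqrt{N_F}},\tfrac{\sum_Fd_j}{\sqrt{N_F}},\tfrac{\sum_Bk_j}{\sqrt{N_B}},\tfrac{\sum_Bd_j}{\sqrt{N_B}}\Big),\tag{3}
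$$

where the subscript $0$ marks the ideal gases. Indeed, when all particles are kept, the exponent splits into a relative part and $\Xi\cdot(X,P_X,Y,P_Y)$. The relative expectation is common to the two systems, and the Gaussian ones are $e^{-\Xi^T\Gamma\Xi/4}$ and $e^{-\Xi^T\Gamma_0\Xi/4}$. Tracing out a particle sets its $k_j$ and $d_j$ to zero. This proves (3) at any temperature.

From now on the initial state is the ground state. Consider one species, with parameters $N,m,\Omega(t)$, and let

$$
\ddot\phi+\Omega^2\phi=0,\qquad \phi(0)=\Omega(0)^{-1/2},\qquad \dot\phi(0)=i\Omega(0)^{1/2},\tag{4}
$$

with $\Omega(0)$ the initial frequency. We use the canonical variables $\sqrt m\,\hat x/|\phi|$ and $|\phi|\hat\pi/\sqrt m-\sqrt m\,\hat x\,\partial_t|\phi|$. In them the ideal gas stays in the ground state of the unit oscillator [12]. The change of variables only rescales the wavefunction and multiplies it by a quadratic phase.

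In these variables, the block of $\Gamma_0$ belonging to the species is the unit matrix. Denote the block of $\Gamma$ by $\gamma$, and define

$$
\gamma=\begin{pmatrix}A&C\\C&B\end{pmatrix},\qquad
\gamma_p=\begin{pmatrix}A_p&C_p\\C_p&B_p\end{pmatrix}=1+f(\gamma-1),\qquad f=\frac pN,\qquad \nu_p=\sqrt{\det\gamma_p}.\tag{5}
$$

The uncertainty relation gives $\det\gamma\ge1$, with equality exactly when the two species are not entangled. Moreover,

$$
\nu_p^2-1=f(1-f)(\operatorname{tr}\gamma-2)+f^2(\det\gamma-1)\ge0 .\tag{6}
$$

For $\mathbf x=(x_1,\dots,x_p)$, let $\bar x$ be the mean and let $\mathbf x_\perp$ have components $x_j-\bar x$. Put $s=(\bar x+\bar x')/2$ and $d=p(\bar x-\bar x')$. The ideal-gas density matrix, normalized to $N!/(N-p)!$, is

$$
\rho_0^{(p)}(\mathbf x;\mathbf x')=Q_p(s)\,e^{-\frac12(\mathbf x_\perp^2+\mathbf x_\perp'^2)-ps^2-d^2/4p}.
$$

Here $Q_p$ is a polynomial, given below for each species, and its dependence on $\mathbf x_\perp,\mathbf x'_\perp,d$ is suppressed. In position space, (3) reads

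$$
\rho^{(p)}=\exp\Big[\frac{(A-1)\partial_s^2-2iCd\,\partial_s-(B-1)d^2}{4N}\Big]\rho_0^{(p)} .
$$

The middle term shifts $s$ to $z=s-iC_pd/2p$. To evaluate the first term, differentiate with respect to $\eta$ the identity

$$
e^{a\partial_s^2/2}e^{\eta s-ps^2}=(1+2pa)^{-1/2}\exp\frac{\eta s+a\eta^2/2-ps^2}{1+2pa}.
$$

It holds whenever $1+2pa>0$, and in our case $1+2pa=A_p$. The result is the finite sum

$$
\rho^{(p)}(\mathbf x;\mathbf x')=\frac{e^{-\frac12(\mathbf x_\perp^2+\mathbf x_\perp'^2)-pz^2/A_p-B_pd^2/4p}}{\sqrt{A_p}}\sum_{j\ge0}\frac1{j!}\Big(\frac{A-1}{4NA_p}\Big)^j\,\partial_s^{2j}Q_p\Big|_{s=z/A_p}.\tag{7}
$$

For momentum space, rotate the canonical variables until the first is proportional to $\hat\pi$. The ideal gas is invariant under this rotation, so (7) holds with the rotated $\gamma$. In the ground state $C=0$, and the rotation just exchanges $A$ and $B$.

### 2.1 Correlation functions and natural occupations of the bosons

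For the bosons $Q_p=\pi^{-p/2}N!/(N-p)!$, so only the term $j=0$ survives in (7). The normalized density matrix has modulus

$$
\frac{|\rho^{(p)}(\mathbf x;\mathbf x')|}{\sqrt{\rho^{(p)}(\mathbf x;\mathbf x)\rho^{(p)}(\mathbf x';\mathbf x')}}=\exp\Big[-\frac{p(\nu_p^2-1)}{4A_p}(\bar x-\bar x')^2\Big].\tag{8}
$$

Along the diagonal, (7) decays as $\exp[-p(\bar x+\bar x')^2/4A_p]$. Extending the first-order definition of [10], we call the ratio of the two decay lengths the coherence length of order $p$:

$$
L_p=(\nu_p^2-1)^{-1/2}.\tag{9}
$$

A determinant is invariant under rotations. Therefore *$L_p$ is the same in position and momentum spaces, at every order and every time.* Mehler's formula, applied to $\bar x$, gives the natural occupations

$$
n_k^{(p)}=\frac{N!}{(N-p)!}(1-q_p)q_p^k,\qquad q_p=\frac{\nu_p-1}{\nu_p+1}=e^{-2\operatorname{arsinh}L_p}.\tag{10}
$$

In the ground state, $q_1$ and $q_2$ are the depleted fractions of particles and of pairs [4].

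The second-order length of [10] is built from a different object, the diagonal function $\rho^{(p)}(\mathbf x;\mathbf x)/\prod_j\rho^{(1)}(x_j;x_j)$. By (7), its Gaussian factor is

$$
\exp\big[-(1-A_1^{-1})\mathbf x_\perp^2+(A_1^{-1}-A_p^{-1})p\bar x^2\big].
$$

Comparing its width in $\mathbf x_\perp$ with the width of the density in $\sqrt p\,\bar x$ gives

$$
l^{(p)}=\sqrt{\frac{A_1}{A_p|A_1-1|}},\qquad p\ge2.\tag{11}
$$

For $p=2$ this is the expression of [10]. It involves a single variance rather than a determinant, which explains why it differs between the two spaces.

### 2.2 Correlation functions and natural occupations of the fermions

For the fermions, with $H_n$ the Hermite polynomials,

$$
Q_p=\det\Big[\sum_{n=0}^{N-1}\frac{H_n(x_i)H_n(x'_j)}{2^nn!\sqrt\pi}\Big]_{i,j=1}^p .\tag{12}
$$

Equations (7) and (12) give all the fermionic correlation functions. Their Gaussian factors have the same form as for bosons. If the lengths are read from these factors, as in [10], then (9) and (11) carry over, and so does the position-momentum equality of $L_p$.

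The case $p=1$ simplifies further. In terms of Laguerre polynomials,

$$
\chi_0^{(1)}=e^{-(k^2+d^2)/4}\,\mathcal L^{1}_{N-1}\Big(\frac{k^2+d^2}{2}\Big).
$$

Expanding the polynomial in $k^2$ and Fourier transforming (3) gives

$$
\rho^{(1)}(x;x')=\frac{e^{-z^2/A_1-B_1d^2/4}}{\sqrt{\pi A_1}}\sum_{j=0}^{N-1}\frac{H_{2j}(z/\sqrt{A_1})\,\mathcal L^{j+1}_{N-1-j}(d^2/2)}{j!\,(2A_1)^j}.\tag{13}
$$

For $N=2$ in the ground state this reduces to the formula of [10].

Because of the polynomial, the fermionic occupations are not given by (10). The coherence length nevertheless controls them. Let $n_0^{(p)}\ge n_1^{(p)}\ge\cdots$ be the nonzero eigenvalues of $\rho^{(p)}$, and define $q_p$ as in (10).

**Main result.** *Suppose that $\det\gamma>1$. For each $1\le p\le N$ there are constants $0<c<c'$, depending only on $N,p,\gamma$, such that for all $k\ge1$*

$$
c\;k^{\frac{N-p}{p}}q_p^{\,k/R}\;\le\; n_k^{(p)}\;\le\; c'\,k^{\frac{N-p}{p}}q_p^{\,k/R},\qquad R=\binom{N-1}{p-1}.\tag{14}
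$$

*For $p=1$, as $k\to\infty$,*

$$
n_k^{(1)}=\frac{1-q_1}{(N-1)!}\left[\frac{\operatorname{tr}\gamma_1+2\nu_1}{\nu_1(\nu_1^2-1)}\right]^{N-1}k^{N-1}q_1^k\,\big(1+o(1)\big).\tag{15}
$$

*Equation (15) also holds when $\det\gamma=1$, provided that $\gamma\ne1$ and $N\ge3$.*

The proof is given in Appendices A–C. In the ground state, $\det\gamma>1$ is equivalent to $\lambda_{BF}\neq0$. The last clause covers a single interacting species, so it proves the law of [7] and supplies its prefactor. The restriction $N\ge3$ there is necessary: a pure two-fermion state has doubly degenerate occupations, which is incompatible with (15).

Equation (14) shows an effect of statistics that is absent at first order. At equal coherence length, the exponential decay rate of the fermionic occupations is smaller than the bosonic one by the factor $\binom{N-1}{p-1}$. This factor counts the states of internal motion available to $p$ of the $N$ fermions (Appendix B).

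## 3. Application

Let both species have the trap frequency $\omega(t)$. The normal modes of $X,Y$ are then time independent. Their frequencies are $\omega$ and

$$
\Omega_{BF}=\sqrt{\omega^2+2\lambda_{BF}\Big(\frac{N_B}{m_F}+\frac{N_F}{m_B}\Big)} .
$$

They enter $\sqrt{m_F}X$ with squared amplitudes $\mu$ and $1-\mu$, where $\mu=m_FN_F/(m_FN_F+m_BN_B)$.

Let $\phi_F,\phi_\omega,\phi_{BF}$ solve (4) with the frequencies $\Omega_F,\omega,\Omega_{BF}$. Let $\Sigma_i$ be the symmetric matrix with diagonal entries $|\phi_i|^2,|\dot\phi_i|^2$ and off-diagonal entry $\operatorname{Re}(\phi_i^*\dot\phi_i)$. Up to a canonical transformation, the fermionic $\gamma_p$ equals

$$
(1-f)\Sigma_F+f\mu\Sigma_\omega+f(1-\mu)\Sigma_{BF}.
$$

The Wronskian $\operatorname{Im}(\phi_i^*\dot\phi_i)=1$ implies $\det\Sigma_i=1$ and

$$
\operatorname{tr}(\Sigma_i^{-1}\Sigma_j)-2=|\phi_i\dot\phi_j-\dot\phi_i\phi_j|^2\equiv D_{i,j}.
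$$

Expanding the determinant gives all the coherence lengths at once:

$$
L_p^{-2}=f(1-f)\big[\mu D_{F,\omega}+(1-\mu)D_{F,BF}\big]+f^2\mu(1-\mu)D_{\omega,BF}.\tag{16}
$$

For the bosons, replace $\phi_F$ by $\phi_B$, $\mu$ by $1-\mu$, and $f$ by $p/N_B$.

In the ground state, $D_{i,j}=(\Omega_i-\Omega_j)^2/\Omega_i\Omega_j$, with $\Omega_\omega=\omega$. The last term of (16) diverges for strong interspecies attraction ($\Omega_{BF}\to\infty$) and at the edge of stability ($\Omega_{BF}\to0$). Hence every $L_p$ tends to zero in both limits. The saturation of the second-order momentum length found in [10] is thus specific to the diagonal quantity (11).

For three fermions, (14) says that the orbital occupations are of order $k^2q_1^k$, the geminal occupations of order $k^{1/2}q_2^{k/2}$, and the three-particle occupations of order $q_3^k$.

Next, start from noninteracting gases in a static trap and switch on $\lambda_{BF}$ at $t=0$, with $\Omega_F,\Omega_{BF}>0$. Then

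$$
\phi_i=\omega^{-1/2}\Big(\cos\Omega_it+i\frac{\omega}{\Omega_i}\sin\Omega_it\Big),\qquad
D_{\omega,i}=\Big(\frac{\Omega_i}{\omega}-\frac{\omega}{\Omega_i}\Big)^2\sin^2\Omega_it .
$$

Since $\det\gamma-1=\mu(1-\mu)D_{\omega,BF}$, Eq. (14) applies at all times except the multiples of $\pi/\Omega_{BF}$. At those times the two species disentangle and $\Sigma_{BF}=\Sigma_\omega$, so that

$$
L_p^{-2}=f(1-f)\Big(\frac{\Omega_F}{\omega}-\frac{\omega}{\Omega_F}\Big)^2\sin^2\Omega_Ft .
$$

The fermions are then in a pure state. The correlations induced by the condensate remain unless $\sin\Omega_Ft$ vanishes as well.

## 4. Summary

The reduced density matrices of the harmonic-interaction Bose-Fermi mixture have been obtained for all particle numbers and orders, including time-dependent traps and couplings. Each order has a coherence length that is common to position and momentum spaces. For bosons this length fixes the natural occupations exactly. For fermions entangled with the condensate, it fixes them up to a bounded factor at every order, and the first-order prefactor is explicit. Two questions remain open: the constants in (14) for $1<p<N$, and the corresponding decay law for an isolated fermionic species.

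## Appendix A. Reduction to a matrix polynomial

A rotation of phase space does not change the occupations, so we take $\gamma=\operatorname{diag}(u,v)$. The diagonal entries of $\gamma_p$ are called $u_p,v_p$, and we abbreviate $\nu=\nu_p$, $q=q_p$, $g=1-f$.

For $p=N$, the density matrix is a rank-one projector times a Gaussian state of $X$. Its spectrum is geometric, as (14) and (15) assert. Let therefore $p<N$, so that $\nu>1$. In the appendices, $\mathbf y$ denotes the $N-p$ fermions that are traced out.

Put

$$
X_1=\sqrt p\,\bar x,\quad X_2=\sqrt{N-p}\,\bar y,\quad X=\sqrt fX_1+\sqrt gX_2,\quad X_-=\sqrt gX_1-\sqrt fX_2 .
$$

The state of $X$ has kernel proportional to $\exp[-(X+X')^2/4u-v(X-X')^2/4]$. The fermionic state is therefore obtained by tracing an auxiliary coordinate $Z$ out of

$$
\Psi\propto\Delta(\mathbf x,\mathbf y)\,e^{-\frac12(\mathbf x_\perp^2+\mathbf y_\perp^2)}\,G,\qquad
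G=e^{-\frac12X_-^2-\frac v2X^2+\kappa XZ-\frac12Z^2},\qquad \kappa^2=v-\frac1u .
$$

Here $\Delta$ is the Vandermonde determinant, and $\kappa\ne0$ exactly when $\det\gamma>1$.

Write $G=\exp(-v_pX_1^2/2+X_1W-\mathcal Q/2)$, where

$$
W=\sqrt{fg}\,(1-v)X_2+\kappa\sqrt f\,Z,\qquad \mathcal Q=(f+gv)X_2^2-2\kappa\sqrt g\,X_2Z+Z^2 .
$$

The form $\mathcal Q$ has determinant $u_p/u$. With respect to the weight $e^{-\mathcal Q}$,

$$
2\langle W^2\rangle=\frac{\nu^2-1}{u_p}\equiv\delta,\qquad 2\langle WX_2\rangle=\frac{\sqrt{fg}\,(u-1)}{u_p}.
$$

Hence

$$
X_2=\frac{\sqrt{fg}\,(u-1)}{\nu^2-1}\,W-\sqrt{N-p}\;\theta,
$$

where $\theta$ is Gaussian and independent of $W$. It has positive variance if $\kappa\neq0$ and vanishes if $\kappa=0$.

Set $X_1=\xi\sqrt{\nu/v_p}$ and $W=w\sqrt{\nu\delta}$. Then $G$ is a Gaussian in the remaining variable ($\theta$, or $Z$ if $\kappa=0$) times

$$
K(\xi,w)=e^{-\nu(\xi^2+w^2)/2+\sqrt{\nu^2-1}\,\xi w}.
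$$

By Mehler's formula, $K$ is proportional to the kernel of $\tau^{a^\dagger a}$, where $\tau=\sqrt q$ and $a=(w+\partial_w)/\sqrt2$.

The Vandermonde determinant depends on $\xi,w,\theta$ only through

$$
\bar x-\bar y=\sqrt{\frac{\nu}{pv_p}}\;\xi-(u_p-1)\sqrt{\frac{\nu}{pu_p(\nu^2-1)}}\;w+\theta .
$$

Now $\xi K=(\nu^2-1)^{-1/2}(\partial_w+\nu w)K$. Thus $(\bar x-\bar y)K=(b+\theta)K$, with

$$
b=\sqrt{\frac{\nu}{p(\nu^2-1)}}\Big(\frac{w}{\sqrt{u_p}}+\frac{\partial_w}{\sqrt{v_p}}\Big)=\alpha a+\beta a^\dagger .\tag{A1}
$$

The coefficients are real and satisfy $\alpha>|\beta|$. So $b$ is a multiple of the annihilation operator of a squeezed oscillator. For any polynomial $P$, the Baker-Campbell-Hausdorff formula applied to exponentials gives

$$
P(\bar x-\bar y)K=e^{\eta\partial_\theta^2}P(b+\theta)K
$$

with a constant $\eta$ independent of $P$.

Let $\mathcal V$ be the space of antisymmetric polynomials in $p$ variables of degree at most $N-1$ in each variable. Let $\mathcal Y$ be the corresponding space in $N-p$ variables. Let $\mathcal R$ consist of the restrictions of $\mathcal V$ to the hyperplane $\bar x=0$, with the scalar product of weight $e^{-\mathbf x_\perp^2}$. Define a matrix polynomial $M(\zeta):\mathcal R\to\mathcal Y$ by

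$$
M(\zeta)r=\int d\mathbf x_\perp\,e^{-\mathbf x_\perp^2}\,r(\mathbf x_\perp)\,\Delta(\mathbf x_\perp+\zeta,\mathbf y_\perp-\theta),
$$

where a scalar added to a vector is added to each component.

Regarding $\Psi$ as an integral kernel, we conclude that $\rho^{(p)}$ has the same nonzero eigenvalues as a constant times $O^\dagger O$, where

$$
O=e^{\eta\partial_\theta^2}M(b)\,\tau^{a^\dagger a}.\tag{A2}
$$

If $\kappa\neq0$, then $\mathbf y_\perp-\theta$ has a nondegenerate Gaussian weight on $\mathbb R^{N-p}$, which defines a norm on $\mathcal Y$. The factor $e^{\eta\partial_\theta^2}$ is then an invertible matrix on this finite-dimensional space. If $\kappa=0$, the output of (A2) is evaluated at $\theta=0$.

## Appendix B. Proof of Eq. (14)

**Rank and degree.** Laplace's expansion of $\Delta$ pairs the basis of monomial determinants of $\mathcal V$ with that of $\mathcal Y$. In these bases, the transpose of $M(\zeta)$ is the map

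$$
\mathcal V\to\mathcal R,\qquad P\mapsto P(\mathbf x_\perp+\zeta).
$$

Since $\mathcal V$ is translation invariant, this map is onto for every complex $\zeta$.

Its kernel consists of the polynomials divisible by $\bar x-\zeta$. The quotient is antisymmetric and has degree at most $N-2$ in each variable. Such quotients form a space $\mathcal V'$ of dimension $E=\binom{N-1}{p}$. Consequently

$$
\dim\mathcal R=\binom Np-E=R .
$$

Let $J(\zeta):\mathcal V'\to\mathcal V$ be multiplication by $\bar x-\zeta$. Up to signs and a common rational factor, the maximal minors of $M$ equal the complementary maximal minors of $J$. This is the usual duality of polynomial bases [13]. Both matrices have full rank for every complex $\zeta$, so the factor has no zeros or poles and is constant. The coefficient of $\zeta$ in $J$ is injective. Therefore the largest degree of an $R\times R$ minor of $M$ is exactly $E$.

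Put $\zeta_0=1+i$ and $h=1/(\zeta-\zeta_0)$. A power of $h$ times $M$ is a polynomial matrix in $h$, of full rank for $h\neq0$. Its Smith normal form [14] gives

$$
M=U_1(h)\begin{pmatrix}\operatorname{diag}(h^{-e_1},\dots,h^{-e_R})\\0\end{pmatrix}U_2(h),\qquad \sum_ie_i=E .\tag{B1}
$$

Here the $e_i$ are integers, and $U_1,U_2$ and their inverses are polynomial in $h$. The sum rule holds because the greatest common divisor of the maximal minors is unchanged by $U_1$ and $U_2$.

**Substitution of the operator.** The operator $b_0=b-\zeta_0$ is a multiple of the annihilation operator of a squeezed and displaced oscillator. It has a bounded right inverse $\hat h$ that preserves Schwartz space, and $1-\hat hb_0$ has rank one.

Next,

$$
b\,\tau^{a^\dagger a}=\tau^{a^\dagger a}b',\qquad b'=\alpha\tau a+\beta\tau^{-1}a^\dagger .
$$

There is a bounded $\hat h'$ such that $(b'-\zeta_0)\hat h'-1$ has finite rank. Indeed, if $\alpha\tau\ne|\beta|/\tau$, then $b'-\zeta_0$ is a multiple of an annihilation or a creation operator. Otherwise $b'$ is self-adjoint or skew-adjoint, and $\zeta_0$ lies outside its spectrum.

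Write $\simeq$ for equality up to finite rank. Since $\tau^{a^\dagger a}$ maps into Schwartz space,

$$
\tau^{a^\dagger a}\hat h'\simeq\hat hb_0\tau^{a^\dagger a}\hat h'=\hat h\tau^{a^\dagger a}(b'-\zeta_0)\hat h'\simeq\hat h\tau^{a^\dagger a}.
$$

With negative powers of $b_0$ understood as powers of $\hat h$, Eq. (B1) becomes

$$
M(b)\tau^{a^\dagger a}\simeq U_1(\hat h)\begin{pmatrix}\operatorname{diag}\big(b_0^{e_i}\tau^{a^\dagger a}\big)\\0\end{pmatrix}U_2(\hat h').
$$

The outer factors are bounded and have bounded inverses.

Finally, $b_0^{e}(1+a^\dagger a)^{-e/2}$ is a bounded Fredholm operator for every integer $e$. To see this, first replace $a^\dagger a$ by the number operator associated with $b_0$. The product is then a weighted shift whose weights have a nonzero limit. The replacement amounts to a bounded invertible factor, because squeezing and displacement preserve the norms $\|(1+a^\dagger a)^{e/2}\psi\|$ up to constants.

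**Counting.** By the min-max principle, finite-rank terms and Fredholm factors alter singular values only by a bounded factor and a bounded shift of the index. In this sense the occupations are equivalent to the numbers $(1+j)^{e_i}q^j$, with $j\ge0$ and $1\le i\le R$. The number $\mathcal N(\epsilon)$ of occupations exceeding $\epsilon$ therefore satisfies

$$
\mathcal N(\epsilon)\ln\frac1q=R\ln\frac1\epsilon+E\ln\ln\frac1\epsilon+O(1),\qquad\epsilon\to0 .
$$

Using $\mathcal N(n_k^{(p)})\le k<\mathcal N(n_k^{(p)}/2)$ and inverting gives

$$
\ln n_k^{(p)}=\frac kR\ln q+\frac ER\ln k+O(1).
$$

Since $E/R=(N-p)/p$, this is (14). ∎

## Appendix C. Proof of Eq. (15)

We use Szegő's theorem [15] in the following form. Let $F(\vartheta)$ be continuous and positive on the circle, and let $(F_{i-j})_{i,j\in\mathbb Z}$ be the matrix of its Fourier coefficients. The Schur complement at one index, with respect to all smaller indices, is the geometric mean

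$$
\mathcal G(F)=\exp\int_0^{2\pi}\ln F\,\frac{d\vartheta}{2\pi}.
$$

**Lemma.** *Let $S$ be a banded Hermitian matrix on $\ell^2(\mathbb N_0)$ with $\epsilon\le S\le1/\epsilon$ for some $\epsilon>0$. Suppose that $S_{k+i,k+j}\to F_{i-j}$ as $k\to\infty$. Let $\Lambda=\operatorname{diag}(\Lambda_k)$ be positive, with $\Lambda_{k+1}/\Lambda_k\to q\in(0,1)$. Then the decreasing eigenvalues $n_k$ of $\Lambda^{1/2}S\Lambda^{1/2}$ satisfy $n_k/\Lambda_k\to\mathcal G(F)$.*

*Proof.* The product $n_0\cdots n_{k-1}$ is the norm of the $k$th exterior power of the operator. The entries of this power are $(\Lambda_I\Lambda_J)^{1/2}\det S_{IJ}$, where $I,J$ are sets of $k$ indices and $\Lambda_I=\prod_{i\in I}\Lambda_i$.

Divide all entries by the one with $I=J=I_k\equiv\{0,\dots,k-1\}$. Label each set by its holes in $I_k$ and its particles outside $I_k$, with positions measured from $k$. Padding with zeros, we obtain positive matrices $T^{(k)}$ on one fixed $\ell^2$ space.

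Each entry of $T^{(k)}$ converges. To see this, choose a window $[k-m,k+m)$ containing the holes and particles concerned. The ratio of minors of $S$ is then a ratio of minors of its Schur complement on the window, taken with respect to the indices below $k-m$. Shift $S$ by $k$ and continue it by the identity. It converges strongly to $(F_{i-j})$ with a uniform positive lower bound, so the inverses of its compressions converge strongly too. Hence the Schur complement converges. The ratios $\Lambda_I/\Lambda_{I_k}$ converge to powers of $q$.

The entries are also dominated. Adding an index multiplies a principal minor of $S$ by a number in $[\epsilon,1/\epsilon]$. Fix $q<q_*<1$, so that $\Lambda_j/\Lambda_i\le c_*q_*^{j-i}$ for $j\ge i$. A set $I$ with $r$ holes then has

$$
T^{(k)}_{II}\le t_I\equiv(c_*\epsilon^{-2})^r\,q_*^{\sum\text{particles}-\sum\text{holes}},\qquad
\sum_It_I\le\prod_{j\ge0}(1+c_*\epsilon^{-2}q_*^j)(1+q_*^{j+1})<\infty .
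$$

Positivity gives $|T^{(k)}_{IJ}|^2\le t_It_J$. Thus $T^{(k)}$ converges in Hilbert-Schmidt norm, and its operator norm tends to a limit that is at least $1$. Consequently

$$
\frac{n_k}{\Lambda_k}=\frac{\|T^{(k+1)}\|}{\|T^{(k)}\|}\,\frac{\det S_{I_{k+1}I_{k+1}}}{\det S_{I_kI_k}}\longrightarrow\mathcal G(F),
$$

because the ratio of determinants is the Schur complement at the index $k$. ∎

Now let $p=1$ and $N\ge2$, and normalize the Gaussian weights to unity. In an orthonormal basis of the output space, the components of (A2) are $P_l(b)\tau^{a^\dagger a}$, with polynomials $P_l$ of degree at most $N-1$. Thus $\rho^{(1)}$ has the spectrum of

$$
\frac{N(1-q)}{\langle\Delta_N^2\rangle}\;\tau^{a^\dagger a}\,T\,\tau^{a^\dagger a},\qquad T=\sum_lP_l(b)^\dagger P_l(b).
$$

Here $\langle\Delta_N^2\rangle=2^{-N(N-1)/2}\prod_{j=1}^Nj!$ has its ideal-gas value, because $\Delta$ depends only on the relative coordinates.

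In terms of the elementary symmetric polynomials $\sigma_j$,

$$
\Delta(\zeta,\mathbf y)=\pm\Delta_{N-1}(\mathbf y)\sum_{j=0}^{N-1}(-1)^j\sigma_j(\mathbf y)\,\zeta^{N-1-j}.
$$

If $\kappa\neq0$, the $\sigma_j$ are linearly independent. If $\kappa=0$, they are restricted to $\bar y=0$, where $\sigma_1$ vanishes and the others remain independent. The factor $e^{\eta\partial_\theta^2}$ acts as $e^{\eta\partial_\zeta^2}$ and preserves degrees and leading coefficients in $\zeta$.

So the span of the $P_l$ contains a nonzero constant and a polynomial of degree $N-1$, provided that $\kappa\ne0$ or $N\ge3$. The squared moduli of the coefficients of $\zeta^{N-1}$ add up to $\langle\Delta_{N-1}^2\rangle$.

In the number basis associated with $b$, the lower powers of $b$ are controlled by $b^{N-1}$ and the constant. With the equivalence of norms noted in Appendix B, this shows that $T$ is bounded above and below by positive multiples of $(1+a^\dagger a)^{N-1}$. The Lemma therefore applies with

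$$
\Lambda_k=(1+k)^{N-1}q^k,\qquad S=(1+a^\dagger a)^{-\frac{N-1}2}\,T\,(1+a^\dagger a)^{-\frac{N-1}2},
$$

$$
F(\vartheta)=\langle\Delta_{N-1}^2\rangle\,\big|\alpha e^{i\vartheta}+\beta e^{-i\vartheta}\big|^{2(N-1)} .
$$

Since $\alpha>|\beta|$, Jensen's formula gives $\mathcal G(F)=\langle\Delta_{N-1}^2\rangle\,\alpha^{2(N-1)}$. Finally,

$$
\frac{N\langle\Delta_{N-1}^2\rangle}{\langle\Delta_N^2\rangle}=\frac{2^{N-1}}{(N-1)!},\qquad 2\alpha^2=\frac{u_1+v_1+2\nu_1}{\nu_1(\nu_1^2-1)},
$$

where the second relation follows from (A1). Together these give (15). ∎
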